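# Three-dimensional rotational supersonic Euler–Poisson flows: stability at all but finitely many nozzle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that radial supersonic solutions of the steady Euler–Poisson system in a sufficiently short cylindrical nozzle are stable under irrotational perturbations and under axisymmetric perturbations. They left general three-dimensional perturbations open because of an apparent loss of derivatives. We prove stability under three-dimensional perturbations with vorticity, variable entropy and variable Bernoulli function. The result holds for every radial supersonic background and every exit radius below the sonic radius, with finitely many exceptions. The exceptional radii are the zeros of solutions of explicit ordinary differential equations, and the stability estimate fails at each of them. An example shows that they do occur, and that local existence and local uniqueness can both fail there.

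## 1. Introduction

### 1.1 The problem

The steady Euler–Poisson system is

$$
\operatorname{div}(\rho u)=0,\qquad \rho\,u\cdot\nabla u+\nabla p=\rho\nabla\Phi,\qquad u\cdot\nabla S=0,\qquad \Delta\Phi=\rho-b, \tag{1}
$$

where $p=e^S\rho^\gamma$ and $\gamma>1$. The sound speed $c$ and the Bernoulli function $K$ are given by

$$
c^2=\frac{\gamma p}{\rho},\qquad K=\frac{|u|^2}2+\frac{c^2}{\gamma-1}-\Phi .
$$

For Lipschitz flows without vacuum, the entropy equation may equivalently be replaced by the energy equation $u\cdot\nabla K=0$.

The nozzle is $\Omega=(r_0,r_1)\times(-\theta_0,\theta_0)\times(-1,1)$, with coordinates $(r,\theta,z)$ and flat metric $dr^2+\ell(r)^2d\theta^2+dz^2$. The main case is $\ell(r)=r$ with $r_0>0$, the divergent cylindrical nozzle of [WZ1]. We also allow the straight nozzle $\ell=1$ and the convergent nozzle $\ell=\mathrm{const}-r>0$. We write $u_1,u_2,u_3$ for the components of $u$ in the orthonormal coordinate frame, and put $V=(p,u_1,u_2,u_3,S)$.

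The boundary conditions are those of [WZ1], with no symmetry imposed:

$$
\begin{aligned}
(u,K,S,\partial_r\Phi)&=(u_{en},K_{en},S_{en},E_{en})&&\text{at } r=r_0,\\
\Phi&=\Phi_{ex}&&\text{at } r=r_1,\\
u\cdot \mathbf n=\partial_{\mathbf n}\Phi&=0&&\text{on the four side walls}.
\end{aligned}\tag{2}
$$

A *solution* is a Lipschitz pair $(V,\Phi)$ with $p>0$ and $\Phi\in H^2$ that satisfies (1) almost everywhere and (2) in the sense of traces.

**The background.** Fix $b_0>0$. A radial flow $\bar u=(\bar U(r),0,0)$ with constant entropy $S_0$ satisfies

$$
\ell\bar\rho\bar U=J,\qquad \frac{\bar U^2}{2}+\frac{\bar c^2}{\gamma-1}-\bar\Phi=K_0,\qquad(\ell\bar\Phi')'=\ell(\bar\rho-b_0).
$$

We take *any* initial values at $r_0$ with $\bar\rho>0$ and $\bar U>\bar c$. Let $[r_0,r_*)$ be the maximal interval on which $\ell>0$ and the solution exists and is supersonic. The solution is real analytic there. We measure the distance from the background by

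$$
\operatorname{dist}(V,\Phi)=\|V-\bar V\|_{\rm Lip}+\|\Phi-\bar\Phi\|_{\rm Lip},
$$

where $\|\cdot\|_{\rm Lip}$ is the $W^{1,\infty}$ norm.

**The data.** Put

$$
\begin{gathered}
g=(u_{en},K_{en},S_{en})-(\bar u(r_0),K_0,S_0),\qquad f=b-b_0,\\
\varphi_0=E_{en}-\bar\Phi'(r_0),\qquad \varphi_1=\Phi_{ex}-\bar\Phi(r_1).
\end{gathered}
$$

Across each side wall, extend the normal velocity oddly and all other quantities evenly. This gives functions on

$$
\mathbb T=(\mathbb R/4\theta_0\mathbb Z)\times(\mathbb R/4\mathbb Z)\qquad\text{or}\qquad Q=(r_0,r_1)\times\mathbb T .
$$

Write $|\cdot|_s$ for the norm of $H^s(\mathbb T)$ and $\|\cdot\|_s$ for the norm of $H^s(Q)$. Set

$$
\sigma_s=|g|_s+|\varphi_0|_{s-1/2}+|\varphi_1|_{s+1/2}+\|f\|_{s-1}.
$$

Finiteness of $\sigma_s$ includes the wall compatibility conditions. For example,

$$
\sigma_3\le C\big(\|g\|_{C^3}+\|\varphi_0\|_{C^3}+\|\varphi_1\|_{C^4}+\|f\|_{C^2}\big)
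$$

if the following quantities vanish on each wall: the normal entrance velocity and its second normal derivative, the first normal derivatives of all other data, and $\partial_{\mathbf n}^3\Phi_{ex}$. These are conditions of the same form as in [WZ1].

### 1.2 Previous results

Bae, Duan, Xiao and Xie [BDXX] proved stability of supersonic flows, including rotational ones, in two-dimensional straight nozzles shorter than a critical length. Potential flows were treated by Duan, Wang and Xing [DWX] in two-dimensional divergent nozzles, and by Bae and Park [BP1, BP2] in three-dimensional straight nozzles. Axisymmetric rotational flows were constructed in [BP2] and by Park [P]. Xing and Zhang [XZ] treated two-dimensional rotational flows in short convergent nozzles. Spiral backgrounds are studied in [WZ2].

For the nozzle considered here, the best result I know is that of Wang and Zhang [WZ1, Theorems 2.4 and 2.6]. They assume that:

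- the perturbation is either irrotational or axisymmetric;
- the background satisfies extra inequalities, including $\bar U^3<2r_0J$;
- $r_1$ is below a threshold that comes from the construction of a multiplier.

In Remark 2.7 they name three-dimensional rotational flow as their ultimate goal and explain why their method loses a derivative there. To my knowledge, all previous stability theorems for rotational supersonic Euler–Poisson flows concern flows that depend on only two variables.

For the Euler equations without a potential, Weng and Yang [WY] recently constructed three-dimensional rotational transonic spiral flows. They also work directly with the symmetrized first-order system, and they also turn a linear obstruction into failure of a nonlinear stability estimate. Their flows are radially subsonic, and their proof rests on a coercive multiplier.

### 1.3 New results

For $k=(m,n)\in\mathbb Z^2$ put

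$$
\mu=\frac{m\pi}{2\theta_0},\quad \nu=\frac{n\pi}2,\quad q_k=\frac{\mu^2}{\ell^2}+\nu^2,\qquad a=\ell\bar\rho\Big(\frac{\bar U^2}{\bar c^2}-1\Big),\qquad\beta=\frac J{\bar c^2}.
$$

Both $a$ and $\beta$ are positive on $[r_0,r_*)$. Let $(\psi_k,d_k)$ solve the linear initial value problem

$$
\begin{cases}
(a\psi')'+\ell\bar\rho\,q_k\psi=(\beta d)',\\
(\ell d')'=\ell\,(q_k+\bar\rho/\bar c^2)\,d-\beta\psi',\\
\psi(r_0)=\psi'(r_0)=d'(r_0)=0,\qquad d(r_0)=1 .
\end{cases}\tag{3}
$$

The set of *resonant radii* is

$$
\mathcal R=\{r\in(r_0,r_*):\ d_k(r)=0\text{ for some }k\in\mathbb Z^2\}.
$$

**Theorem 1 (stability).** *Let $s\ge3$ be an integer and let $r_1\in(r_0,r_*)\setminus\mathcal R$. There are $\varepsilon,\delta_*,C>0$ such that, if $\sigma_s\le\varepsilon$, then (1)–(2) has a solution with $u_1>c$ on $\overline\Omega$ and*

$$
\|V-\bar V\|_{H^s(\Omega)}+\|\Phi-\bar\Phi\|_{H^{s+1}(\Omega)}\le C\sigma_s. \tag{4}
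$$

*It is the only solution with $\operatorname{dist}(V,\Phi)\le\delta_*$.*

By Sobolev embedding the solution is classical. The entrance vorticity need not vanish, and $K_{en}$ and $S_{en}$ may depend on both $\theta$ and $z$.

**Theorem 2 (few radii are resonant).**

*(a) For every $R<r_*$, only finitely many $d_k$ have a zero in $[r_0,R]$, and $\mathcal R\cap[r_0,R]$ is finite.*

*(b) If $\ell(r)=r$, then $r_*<\infty$, the background becomes sonic at $r_*$, and the whole set $\mathcal R$ is finite.*

Given $r_1$, let $\Pi$ be the orthogonal projection of $L^2(\mathbb T)$ onto the span of the modes $e^{i(\mu\theta+\nu z)}$ with $d_k(r_1)=0$. It has finite rank by Theorem 2(a), and $\Pi=0$ if $r_1\notin\mathcal R$.

**Theorem 3 (sharpness).**

*(a) Suppose $d_k(r_1)=0$. Take $g=0$, $\varphi_0=0$, $f=0$ and*

$$
\varphi_1=t\cos\big(\mu(\theta+\theta_0)\big)\cos\big(\nu(z+1)\big),\qquad |t|\le1.
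$$

*Every solution satisfies $\operatorname{dist}(V,\Phi)\ge C^{-1}|t|^{1/2}$, with $C$ independent of $t$. Hence the conclusion of Theorem 1 holds if and only if $r_1\notin\mathcal R$.*

*(b) The conclusion of Theorem 1 holds for every $r_1\in(r_0,r_*)$ if the exit condition is replaced by*

$$
\mathcal B\Psi:=(I-\Pi)\Psi|_{r_1}+\Pi\Psi|_{r_0}=\varphi_1,\qquad\text{where }\Psi=\Phi-\bar\Phi. \tag{5}
$$

*(c) Let $\ell(r)=r$ and $\gamma>1$. There are a background, a nozzle with $r_1\in\mathcal R$, and $\delta_\sharp>0$ with the following properties. Take $g=0$, $\varphi_0=0$, $f=0$ and $\varphi_1\equiv t$. For $t>0$, problem (1)–(2) has no solution with $\operatorname{dist}\le\delta_\sharp$. For small $t<0$ it has two distinct solutions, and both tend to the background as $t\to0$.*

Thus the symmetry assumptions and the extra conditions on the background in [WZ1] are removed, and the shortness assumption is replaced by a necessary and sufficient condition. As in [WZ1], the walls are flat and the data are compatible with reflection.

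**Method.** For a given potential, the Euler equations are symmetric hyperbolic in $r$, and we solve them by the classical iteration [K, M]. The solution map loses one derivative when it is linearized, but the Poisson equation gains that derivative back. This leaves a scalar equation for the potential whose linearization is Fredholm. Its kernel is computed from (3), so no coercive multiplier is needed.

## 2. The resonant set

We drop the index $k$, and write $h_\pm=\max(\pm h,0)$. Put

$$
w=a\psi',\qquad N(r)=1+\int_{r_0}^r|d'|.
$$

Define the following functions, which do not depend on $k$:

$$
\lambda=\tfrac12\big((\log(\ell\bar\rho a))'\big)_++(\ell'/\ell)_-,\qquad
\Lambda(r)=e^{\int_{r_0}^r\lambda}\Big(\max_{[r_0,r]}\beta+\int_{r_0}^r|\beta'|\Big),
$$

$$
I(R,R')=\int_R^{R'}\frac1{\ell(r)}\Big(\int_R^r\frac{\beta\Lambda}{a}\Big)dr .
$$

**Lemma 4.** *Let $r_0\le R\le R'<r_*$.*

*(i) $|w|\le\Lambda N$ on $[r_0,r_*)$.*

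*(ii) If $q\ge\beta\Lambda/(\ell a)$ on $[r_0,R]$, then $d'\ge0$, and hence $d\ge1$, on $[r_0,R]$.*

*(iii) If $d'\ge0$ on $[r_0,R]$ and $I(R,R')<\frac12$, then $d>0$ on $[r_0,R']$.*

*Proof.* (i) Let $P=\ell\bar\rho aq$ and $\mathcal E=(w^2+P\psi^2)^{1/2}$. Since $q'\le2(\ell'/\ell)_-q$, we have $P'\le2\lambda P$. The first equation of (3) gives

$$
(\mathcal E^2)'=2w(\beta d)'+P'\psi^2\le2\mathcal E|(\beta d)'|+2\lambda\mathcal E^2 .
$$

Since $\mathcal E(r_0)=0$ and $|d|\le N$, Gronwall's inequality yields

$$
|w(r)|\le e^{\int_{r_0}^r\lambda}\int_{r_0}^r|(\beta d)'|\le\Lambda(r)N(r).
$$

(ii) We have $(\ell d')'(r_0)>0$, so $d'>0$ just to the right of $r_0$. As long as $d'\ge0$ we have $N=d$, and (i) gives

$$
(\ell d')'\ge\Big(\ell q+\frac{\ell\bar\rho}{\bar c^2}-\frac{\beta\Lambda}a\Big)d>0 .
$$

Hence $d'$ cannot have a first zero in $(r_0,R]$.

(iii) Suppose $r'\in(R,R']$ is the first zero of $d$. On $[R,r']$ we have $(\ell d')'\ge-N(r')\beta\Lambda/a$. Integrating twice and using $d'(R)\ge0$, we get $\int_{r_0}^{r'}(d')_-\le N(r')I(R,R')$. Therefore

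$$
d(r')=N(r')-2\int_{r_0}^{r'}(d')_->0,
$$

a contradiction. ∎

Taking $R=r_0$ in (iii) gives an explicit sufficient condition: there is no resonant radius in $(r_0,r_1]$ if $I(r_0,r_1)<\frac12$.

### Proof of Theorem 2(a)

As $|k|\to\infty$, $\min_{[r_0,R]}q_k\to\infty$. So Lemma 4(ii) applies to all but finitely many $k$. Each remaining $d_k$ is analytic on $[r_0,R]$ with $d_k(r_0)=1$, and so has finitely many zeros there. ∎

### Proof of Theorem 2(b)

Here $\ell=r$.

**Step 1: the background near $r_*$.** Define the sonic values $\rho_\#(r)$ and $c_\#(r)$ by $r\rho_\#c_\#=J$ and $c_\#^2=\gamma e^{S_0}\rho_\#^{\gamma-1}$. Then $\rho_\#$ is a positive multiple of $\xi=r^{-2/(\gamma+1)}$.

Put $\tau=\bar\rho/\rho_\#$. Then $\bar U=c_\#/\tau$ and $\bar c^2=c_\#^2\tau^{\gamma-1}$, so the flow is supersonic exactly when $0<\tau<1$. Bernoulli's law reads

$$
K_0+\bar\Phi=c_\#^2F(\tau),\qquad F(\tau)=\frac1{2\tau^2}+\frac{\tau^{\gamma-1}}{\gamma-1}.
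$$

Here $F(0+)=\infty$, $F'<0$ on $(0,1)$, $F'(1)=0$ and $F''(1)=\gamma+1$.

If $r_*=\infty$, then $\bar\rho<\rho_\#\to0$, and the Poisson equation forces $\bar\Phi\to-\infty$. This contradicts $K_0+\bar\Phi>0$. So $r_*<\infty$. Since $\bar\rho$ is bounded, $\bar\Phi\in C^1[r_0,r_*]$. Set

$$
\zeta=K_0+\bar\Phi-F(1)c_\#^2=c_\#^2\big(F(\tau)-F(1)\big)>0\quad\text{on }[r_0,r_*).
$$

The equation for $\bar\Phi$ is a regular ODE wherever $\zeta>0$. By maximality $\zeta(r_*)=0$, so $\tau\to1$. Near $r_*$ we have $a\asymp1-\tau\asymp\sqrt\zeta$. Moreover,

$$
\frac{(r\zeta')'}{r}=h-\rho_\#(1-\tau),
$$

where

$$
h=\rho_\#-b_0-F(1)\frac{(r(c_\#^2)')'}{r}=C_1\xi-C_2\xi^{2\gamma}-b_0
$$

with constants $C_1,C_2>0$. In particular $h$ is strictly concave as a function of $\xi$.

Let $x=r_*-r$. We claim that near $r_*$

$$
\zeta\asymp x^j\quad\text{and}\quad-\zeta'\asymp x^{j-1}\qquad\text{for some }j\in\{1,2,3\}. \tag{6}
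$$

If $\zeta'(r_*)<0$, this holds with $j=1$. Otherwise $\zeta'(r_*)=0$. In that case $h$ cannot be nonpositive on a left neighbourhood of $r_*$, since this would give $\zeta'>0$ and then $\zeta<0$ there. By strict concavity, two cases remain.

- If $h(r_*)>0$, then (6) holds with $j=2$.
- If $h(r_*)=0$ and $h'(r_*)<0$, then $(r\zeta')'\le Cx$, so $\zeta\le Cx^3$ and $1-\tau=O(x^{3/2})$. Hence $(r\zeta')'\asymp x$, and (6) holds with $j=3$.

By (6), $\zeta'/\zeta\to-\infty$. So near $r_*$ the function $\zeta/c_\#^2$ decreases, and $\tau$ increases. The formulas

$$
\beta=Jc_\#^{-2}\tau^{1-\gamma},\qquad r\bar\rho a=r^2\rho_\#^2(\tau^{1-\gamma}-\tau^2)
$$

now show that $\beta$ has bounded variation and that $\lambda$ is bounded. We conclude that

$$
\beta+\Lambda\le C,\qquad 1/a\le Cx^{-3/2}\qquad\text{on }[r_0,r_*). \tag{7}
$$

**Step 2: only finitely many $d_k$ have zeros.** By (7), $I(R,R')\le C(r_*-R)^{1/2}$. Fix $R<r_*$ for which this bound is less than $\frac12$. Lemma 4(ii) and (iii) show that $d_k>0$ on all of $[r_0,r_*)$ for all but finitely many $k$.

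**Step 3: each $d_k$ has finitely many zeros.** Fix $k$; constants may now depend on it. By (3), (7) and Lemma 4(i), $|(rd')'|\le CNx^{-3/2}$. Since $N$ is nondecreasing, $N'=|d'|\le CNx^{-1/2}$. Hence $N$ and $w$ are bounded, and

$$
|\psi|+|d'|\le Cx^{-1/2}.
$$

Thus $d$ has a limit at $r_*$. So does $w$, because $(w-\beta d)'=-r\bar\rho q\psi$.

Suppose $d$ has infinitely many zeros. They accumulate at $r_*$, so $d(r_*)=0$.

The zeros of $w$ also accumulate at $r_*$. If not, after changing the sign of $(\psi,d)$ we may assume $w>0$ near $r_*$. On an interval near $r_*$ spanned by three zeros, $d$ attains a nonpositive minimum at an interior point. At that point $(rd')'\ge0$, whereas (3) gives $(rd')'<0$. This is a contradiction.

It follows that $w(r_*)=0$ and

$$
w(r)=\beta(r) d(r)+\int_r^{r_*}\ell\bar\rho\,q\psi. \tag{8}
$$

We now alternate between (8) and the bound $|\psi'|+|(rd')'|\le C(|d|+|w|x^{-3/2})$. This gives, in turn,

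$$
w=O(x^{1/2}),\qquad|\psi|+|d'|=O(x^{-1/4}),\qquad w=O(x^{3/4}),\qquad|\psi'|+|(rd')'|=O(x^{-3/4}).
$$

So $\psi$ and $d'$ have limits at $r_*$, and $d'(r_*)=0$ by Rolle's theorem. By (8), $w/x\to(\ell\bar\rho q\psi)(r_*)$. This limit is zero, since the zeros of $w$ accumulate at $r_*$. Hence $q\equiv0$ or $\psi(r_*)=0$.

For small $\epsilon>0$ let $\Theta=\sup_{0<x\le\epsilon}(|w|/x+|d'|)$, which is finite. For $x\le\epsilon$ we have $|\psi'|\le C\Theta x^{-1/2}$ and $|d|\le\Theta x$. Integrating from $r_*$ gives $q|\psi|+|d'|\le C\Theta\epsilon^{1/2}$. Then (8) gives $|w|/x\le C\Theta\epsilon^{1/2}$.

So $\Theta\le C\epsilon^{1/2}\Theta$, and $\Theta=0$ for small $\epsilon$. Thus $d$ vanishes identically near $r_*$. This contradicts analyticity and $d(r_0)=1$. ∎

## 3. The Euler equations with a given potential

From now on $r_1\in(r_0,r_*)$ and an integer $s\ge3$ are fixed. We work on $Q$, and no symmetry is assumed unless stated. Write $y=(\theta,z)$ and $\partial=(\partial_1,\partial_2,\partial_3)=(\partial_r,\partial_\theta,\partial_z)$.

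We use the trace theorem, Moser's composition estimates [M], the embedding $H^s(Q)\subset C^1(\overline Q)$, and the fact that $H^j(Q)$ is an algebra for $j\ge2$. We also use the two-dimensional product rule

$$
|h_1h_2|_t\le C|h_1|_{t_1}|h_2|_{t_2}\qquad\text{if }0\le t\le\min(t_1,t_2)\text{ and }t_1+t_2-t>1. \tag{9}
$$

### 3.1 Symmetric form

Let $(D_1,D_2,D_3)=(\partial_r,\ell^{-1}\partial_\theta,\partial_z)$, $D_u=\sum_i u_iD_i$ and $\kappa=\ell'/\ell$. The first three equations of (1) are equivalent to

$$
\begin{aligned}
(\gamma p)^{-1}D_up+D_1u_1+D_2u_2+D_3u_3+\kappa u_1&=0,\\
\rho D_uu_1+D_1p-\kappa\rho u_2^2&=\rho D_1\Phi,\\
\rho D_uu_2+D_2p+\kappa\rho u_1u_2&=\rho D_2\Phi,\\
\rho D_uu_3+D_3p&=\rho D_3\Phi,\\
D_uS&=0.
\end{aligned}
$$

The matrices multiplying $\partial_iV$ are symmetric. The one multiplying $\partial_rV$ is

$$
\begin{pmatrix}u_1/(\rho c^2)&1\\1&\rho u_1\end{pmatrix}\oplus\operatorname{diag}(\rho u_1,\rho u_1,u_1),
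$$

which is positive definite when $u_1>c$.

Put $W=V-\bar V$ and $\Psi=\Phi-\bar\Phi$. The terms containing no derivative of $W$ or $\Psi$ form a smooth function of $(r,W)$ that vanishes at $W=0$. They can therefore be written as $B(r,W)W$ with $B$ smooth.

At the entrance, the pressure is determined by the data and the potential:

$$
p=e^{-S_{en}/(\gamma-1)}\Big[\tfrac{\gamma-1}\gamma\big(K_{en}+\Phi-\tfrac12|u_{en}|^2\big)\Big]^{\gamma/(\gamma-1)}.
$$

So the Euler part of the problem takes the form

$$
L_WW=M(W)\,\partial\Psi,\qquad W|_{r_0}=G(g,\Psi|_{r_0}), \tag{10}
$$

where

$$
L_vZ=\sum_{i=1}^3A^i(v)\partial_iZ+B(v)Z .
$$

We suppress the dependence of $A^i$, $B$ and $M$ on $r$. For some $\delta_0>0$ these matrices are smooth on $[r_0,r_1]\times\{|v|\le\delta_0\}$, the $A^i$ are symmetric, and $A^1$ is uniformly positive definite. The function $G$ is smooth near the origin, with

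$$
G(0,0)=0,\qquad G_0:=\partial_\Psi G(0,0)=(\bar\rho(r_0),0,0,0,0).
$$

Let $\varrho(W)=\rho(\bar V+W)-\bar\rho$. The Poisson part, with the exit condition in the form (5), is

$$
\Delta\Psi=\varrho(W)-f,\qquad\partial_r\Psi|_{r_0}=\varphi_0,\qquad\mathcal B\Psi=\varphi_1. \tag{11}
$$

### 3.2 The Cauchy problem

The next two lemmas are classical in substance [F, K, M]. We prove them in the spaces we need.

**Lemma 5.** *(a) If $\|v\|_{\rm Lip}\le\delta_0$ and $Z\in H^1(Q)$, then*

$$
\|Z\|_0\le C\big(|Z(r_0)|_0+\|L_vZ\|_0\big).
$$

*(b) There is $\delta_1>0$ with the following property. If $\|v\|_s\le\delta_1$, $1\le j\le s$, $H\in H^j(Q)$ and $Z_0\in H^j(\mathbb T)$, then the problem $L_vZ=H$, $Z(r_0)=Z_0$ has a unique solution in $H^j(Q)$, and*

$$
\|Z\|_j\le C\big(|Z_0|_j+\|H\|_j\big).
$$

*Proof.* (a) Apply Gronwall's inequality to the identity

$$
\frac d{dr}\int_{\mathbb T}A^1Z\cdot Z=\int_{\mathbb T}\Big[2L_vZ\cdot Z+\Big(\sum_i\partial_i\big(A^i(v)\big)-2B(v)\Big)Z\cdot Z\Big].
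$$

(b) Choose $\delta_1\le1$ so that $\|v\|_s\le\delta_1$ implies $\|v\|_{\rm Lip}\le\delta_0$. For smooth $v$, $H$ and $Z_0$, the linear symmetric hyperbolic Cauchy problem has a smooth solution [F]. It suffices to prove the estimate in this case. Approximation and weak compactness then give existence in general, and (a) gives uniqueness.

Write the equation as

$$
\partial_rZ=(A^1)^{-1}\big(H-A^2\partial_\theta Z-A^3\partial_zZ-BZ\big). \tag{12}
$$

Each coefficient $h$ in (12) satisfies $|h(r)|_s\le C(1+|v(r)|_s)$ and $\|h\|_s\le C$. By (9), for $|\alpha|\le j$,

$$
\big|[\partial_y^\alpha,h]\partial_yZ\big|_0+|hZ|_j\le C|h|_s|Z|_j,\qquad|hH|_j\le C|h|_s|H|_j .
$$

Apply $\partial_y^\alpha$ to (12), multiply by $A^1$, and use the identity from (a). The quantity $E^2=\sum_{|\alpha|\le j}\int_{\mathbb T}A^1\partial_y^\alpha Z\cdot\partial_y^\alpha Z$ then satisfies

$$
(E^2)'\le C(1+|v(r)|_s)\big(E^2+E\,|H(r)|_j\big).
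$$

Both $|v(r)|_s$ and $|H(r)|_j$ are square integrable in $r$. Hence

$$
\sup_r|Z(r)|_j\le C(|Z_0|_j+\|H\|_j).
$$

For the radial derivatives, the trace theorem gives $\sup_r|\partial_r^ih|_{s-1-i}\le C$ and $\sup_r|\partial_r^iH|_{j-1-i}\le C\|H\|_j$ for $i\le j-1$. Apply $\partial_r^i$ to (12) for $i=0,\dots,j-1$ in turn and use (9). This bounds $\sup_r|\partial_r^{i+1}Z|_{j-1-i}$ by $C(|Z_0|_j+\|H\|_j)$. ∎

**Lemma 6.** *If $\eta:=|g|_s+\|\Psi\|_{s+1}$ is small enough, then (10) has a solution $W=\mathcal W(g,\Psi)$ with $\|W\|_s\le C\eta$.*

*Proof.* The ball $\{\|v\|_s\le\delta_1\}$ is complete in the $L^2$ metric. For $v$ in this ball, let $Z$ solve

$$
L_vZ=M(v)\partial\Psi,\qquad Z(r_0)=G(g,\Psi|_{r_0}).
$$

Lemma 5(b) gives $\|Z\|_s\le C\eta$, which is at most $\delta_1$ for small $\eta$. If $\tilde Z$ corresponds to $\tilde v$, then $Z-\tilde Z$ vanishes at $r_0$ and

$$
L_v(Z-\tilde Z)=(L_{\tilde v}-L_v)\tilde Z+(M(v)-M(\tilde v))\partial\Psi.
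$$

Since $\|\tilde Z\|_{\rm Lip}+\|\Psi\|_{\rm Lip}\le C\eta$, Lemma 5(a) gives $\|Z-\tilde Z\|_0\le C\eta\|v-\tilde v\|_0$. So $v\mapsto Z$ is a contraction, and its fixed point is the required solution. ∎

### 3.3 Dependence on the potential

For $\chi\in H^2(Q)$ define $Y=Y[\chi]$ and $T\chi$ by

$$
L_0Y=M(0)\partial\chi,\qquad Y(r_0)=G_0\,\chi(r_0),\qquad T\chi=\partial_W\varrho(0)\,Y.
$$

Thus $T\chi$ is the linear response of the density to the potential $\chi$. By Lemma 5(b),

$$
\|Y[\chi]\|_{j+1}+\|T\chi\|_{j+1}\le C\|\chi\|_{j+2}\qquad(0\le j\le s-1). \tag{13}
$$

The next estimate is the key step. Its right side has two more derivatives than its left side, which is exactly what the Poisson equation gains.

**Lemma 7.** *Let $(W,\Psi)$ and $(\tilde W,\tilde\Psi)$ solve (10) with the same $g$, and let $\chi=\Psi-\tilde\Psi$. Assume one of the following.*

*(i) $j=0$, $\chi\in H^2(Q)$, and the Lipschitz norms of $W,\tilde W,\Psi,\tilde\Psi$ are at most $\delta$.*

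*(ii) $j=s-1$, and $\|W\|_s$, $\|\tilde W\|_s$, $\|\Psi\|_{s+1}$, $\|\tilde\Psi\|_{s+1}$, $|g|_s$ are at most $\delta$.*

*If $\delta$ is small enough, then*

$$
\|W-\tilde W-Y[\chi]\|_j+\|\varrho(W)-\varrho(\tilde W)-T\chi\|_j\le C\delta\|\chi\|_{j+2}.
$$

*Proof.* Put $Z=W-\tilde W$, $Y=Y[\chi]$ and $X=Z-Y$. Then $X\in H^{j+1}(Q)$. Subtracting the equations gives

$$
L_WX=\big(M(W)-M(0)\big)\partial\chi+\big(M(W)-M(\tilde W)\big)\partial\tilde\Psi-(L_W-L_{\tilde W})\tilde W-(L_W-L_0)Y
$$

and

$$
X(r_0)=\Big(\int_0^1\partial_\Psi G(g,\tilde\Psi+t\chi)\,dt-G_0\Big)\chi\,\Big|_{r_0}.
$$

In case (i), $g$ is the entrance value of $(u,K,S)$ minus its background value, so $|g|\le C\delta$ pointwise. We estimate each product with its small factor in $L^\infty$. In case (ii) we use that $H^{s-1}(Q)$ and $H^{s-1}(\mathbb T)$ are algebras. In both cases

$$
\|L_WX\|_j+|X(r_0)|_j\le C\delta\big(\|\chi\|_{j+1}+\|Z\|_j+\|Y\|_{j+1}\big).
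$$

By Lemma 5 and (13), $\|X\|_j\le C\delta(\|\chi\|_{j+2}+\|X\|_j)$. For small $\delta$ this gives $\|X\|_j\le C\delta\|\chi\|_{j+2}$, and hence $\|Z\|_j\le C\|\chi\|_{j+2}$. Finally,

$$
\varrho(W)-\varrho(\tilde W)-T\chi=\partial_W\varrho(0)X+\Big(\int_0^1\partial_W\varrho(\tilde W+tZ)\,dt-\partial_W\varrho(0)\Big)Z,
$$

and both terms have $H^j$ norm at most $C\delta\|\chi\|_{j+2}$. ∎

## 4. Proof of Theorems 1 and 3(b)

### 4.1 The linearized equation for the potential

For a function $\chi$ on $Q$, let $\chi_k(r)$ be its Fourier coefficient with respect to $e^{i(\mu\theta+\nu z)}$.

**Lemma 8.** *If $\chi\in H^2(Q)$ and $\partial_r\chi|_{r_0}=0$, then for each $k$*

$$
\sup_{r_0\le r\le r_1}|\chi_k(r)-\chi_k(r_0)d_k(r)|\le C_k\|\Delta\chi-T\chi\|_0 .
$$

*Proof.* We first compute $T$ on a single mode $\chi=\chi_k(r)e^{i(\mu\theta+\nu z)}$. The system $L_0Y=M(0)\partial\chi$ is the linearization of the Euler equations at the background. For $Y=(\dot p,\dot u,0)$ and $\dot\rho=\dot p/\bar c^2$, it is equivalent to

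$$
\operatorname{div}(\bar\rho\dot u+\dot\rho\bar u)=0,\qquad\nabla\big(\bar u\cdot\dot u+\dot p/\bar\rho-\chi\big)+(\operatorname{curl}\dot u)\times\bar u=0 .
$$

Let $\psi(r)$ solve

$$
(a\psi')'+\ell\bar\rho q_k\psi=(\beta\chi_k)',\qquad\psi(r_0)=\psi'(r_0)=0. \tag{14}
$$

Set $\dot u=\nabla(\psi e^{i(\mu\theta+\nu z)})$ and $\dot p=\bar\rho(\chi-\bar U\dot u_1)$. The linearized momentum equation and the entrance condition then hold. Since

$$
\ell(\bar\rho\dot u_1+\dot\rho\bar U)=(\beta\chi_k-a\psi')e^{i(\mu\theta+\nu z)},
$$

the linearized mass equation is exactly (14). By uniqueness, this $Y$ is $Y[\chi]$.

Fourier series converge in $H^2(Q)$, and $T$ is bounded. So for every $\chi\in H^2(Q)$,

$$
(T\chi)_k=\frac{\bar\rho}{\bar c^2}(\chi_k-\bar U\psi'),
$$

with $\psi$ given by (14). Put $H=\Delta\chi-T\chi$. Its $k$-th coefficient satisfies

$$
(\ell\chi_k')'=\ell(q_k+\bar\rho/\bar c^2)\chi_k-\beta\psi'+\ell H_k.
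$$

Therefore $(\psi,\chi_k)-\chi_k(r_0)(\psi_k,d_k)$ solves the differential equations in (3) with zero initial values and the extra source $\ell H_k$. Variation of constants gives the claim. ∎

**Lemma 9.** *For $j\in\{0,s-1\}$, the operator $\mathcal P\chi=(\Delta\chi-T\chi,\ \partial_r\chi|_{r_0},\ \mathcal B\chi)$ is an isomorphism*

$$
H^{j+2}(Q)\to H^j(Q)\times H^{j+1/2}(\mathbb T)\times H^{j+3/2}(\mathbb T).
$$

*Proof.* The manifold $\overline Q$ is smooth and compact, with two disjoint boundary components. By standard elliptic theory [LM], the map $\chi\mapsto(\Delta\chi,\partial_r\chi|_{r_0},\chi|_{r_1})$ is an isomorphism between these spaces.

The operator $\mathcal P$ differs from it by $(-T\chi,\,0,\,\Pi(\chi|_{r_0}-\chi|_{r_1}))$. This difference is compact, by (13), Rellich's theorem and the finite rank of $\Pi$. So $\mathcal P$ is Fredholm of index zero.

Suppose $\mathcal P\chi=0$. Lemma 8 gives $\chi_k=\chi_k(r_0)d_k$ for every $k$. If $d_k(r_1)\ne0$, the condition $\mathcal B\chi=0$ says $\chi_k(r_1)=0$, so $\chi_k(r_0)=0$. If $d_k(r_1)=0$, it says $\chi_k(r_0)=0$ directly. Hence $\chi=0$. ∎

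Since $d_k$ depends only on $(|m|,|n|)$, the projection $\Pi$ preserves real functions and commutes with the reflections in the walls.

### 4.2 The nonlinear problem

**Proposition 10.** *For every $r_1\in(r_0,r_*)$ there are $\varepsilon,\delta_*,C>0$ such that the following hold on $Q$.*

*(a) If $\sigma_s\le\varepsilon$, then (10)–(11) has a solution with $\|W\|_s+\|\Psi\|_{s+1}\le C\sigma_s$.*

*(b) Two solutions of (10)–(11) with the same data, with $\Psi\in H^2(Q)$ and with $\operatorname{dist}\le\delta_*$, coincide.*

*Proof.* (a) Let $\delta$ be small and $\sigma_s\le\delta$. On the ball $\|\Psi\|_{s+1}\le\delta$ define

$$
\mathcal F(\Psi)=\mathcal P^{-1}\big(\varrho(\mathcal W(g,\Psi))-T\Psi-f,\ \varphi_0,\ \varphi_1\big).
$$

Lemmas 6, 7(ii) and 9, with $j=s-1$, give

$$
\|\mathcal F(0)\|_{s+1}\le C\sigma_s,\qquad\|\mathcal F(\Psi)-\mathcal F(\tilde\Psi)\|_{s+1}\le C\delta\|\Psi-\tilde\Psi\|_{s+1}.
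$$

Fix $\delta$ with $C\delta\le\frac12$, and then $\varepsilon\le\delta$ with $C\varepsilon\le\delta/2$. Now $\mathcal F$ is a contraction of the ball into itself. Its fixed point satisfies $\|\Psi\|_{s+1}\le2C\sigma_s$. The pair $(\mathcal W(g,\Psi),\Psi)$ solves (10)–(11), and Lemma 6 gives the bound on $W$.

(b) The difference $\chi=\Psi-\tilde\Psi$ satisfies

$$
\mathcal P\chi=(\varrho(W)-\varrho(\tilde W)-T\chi,\,0,\,0).
$$

Lemmas 7(i) and 9, with $j=0$, give $\|\chi\|_2\le C\delta_*\|\chi\|_2$. So $\chi=0$ if $\delta_*$ is small. Lemma 7(i) then gives $W=\tilde W$. ∎

**Return to the nozzle.** Decrease $\varepsilon$ so that the solution in (a) satisfies $\operatorname{dist}\le\delta_*$ and $u_1>c$.

The equations are invariant under reflection in each wall, with the sign of the normal velocity reversed. The extended data are invariant too. By (b), so is the solution. It is of class $C^1$, so $u\cdot\mathbf n=\partial_{\mathbf n}\Phi=0$ on the walls. Its restriction to $\Omega$ is therefore a solution satisfying (4).

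Conversely, take any solution in $\Omega$. Because of the wall conditions, its reflected extension is Lipschitz on $Q$ and has $\Phi\in H^2(Q)$. The extension solves the periodic problem, so (b) gives uniqueness in $\Omega$.

This proves Theorem 3(b). If $r_1\notin\mathcal R$, then $\Pi=0$ and (5) is the original exit condition. This proves Theorem 1. ∎

## 5. Resonant radii

### Proof of Theorem 3(a)

Extend a solution to $Q$ by reflection, and put $\delta=\operatorname{dist}(V,\Phi)$. The exit condition gives $|t|\le\delta$. Since $|t|\le1$, it suffices to treat $\delta$ below a fixed small constant.

The elliptic estimate for the mixed problem gives

$$
\|\Psi\|_2\le C(\|\varrho(W)\|_0+|\varphi_1|_{3/2})\le C\delta.
$$

Apply Lemma 7(i) with $(\tilde W,\tilde\Psi)=(0,0)$:

$$
\|\Delta\Psi-T\Psi\|_0=\|\varrho(W)-T\Psi\|_0\le C\delta^2.
$$

Since $d_k(r_1)=0$, Lemma 8 yields $|\Psi_k(r_1)|\le C\delta^2$. But $\Psi_k(r_1)$ is a fixed nonzero multiple of $t$. Hence $|t|\le C\delta^2$.

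These data have $\sigma_s=O(|t|)$, so (4) is impossible for small $t\neq0$. ∎

### Proof of Theorem 3(c)

We perturb an explicit cold plasma oscillation. That such oscillations are harmonic in Lagrangian time is classical [D].

**Step 1: a family of radial flows.** For small $\eta>0$ and $\alpha\in[1,2]$, take

$$
r_0=1/\eta,\quad r_1=r_0+4\pi,\quad b_0=1,\quad\gamma e^{S_0}=\eta,\qquad(\rho,U,\Phi')(r_0)=(\alpha,1,0).
$$

With $x=r-r_0$ and $E=\Phi'$, the radial equations are

$$
U'=\frac{U}{U^2-c^2}\Big(E+\frac{\eta c^2}{1+\eta x}\Big),\qquad E'=\rho-1-\frac{\eta E}{1+\eta x},
$$

where $\rho=\alpha/((1+\eta x)U)$ and $c^2=\eta\rho^{\gamma-1}$.

This system depends smoothly on $\eta$ at $\eta=0$, where it becomes $UU'=E$, $E'=\alpha/U-1$. In the parameter $\vartheta$ defined by $dx=U\,d\vartheta$, the limit system is $U_\vartheta=E$, $E_\vartheta=\alpha-U$. Its solution is

$$
U=\alpha-(\alpha-1)\cos\vartheta\in[1,3],\qquad x=\alpha\vartheta-(\alpha-1)\sin\vartheta .
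$$

For $\alpha=1,\frac43,2$, the point $x=4\pi$ corresponds to $\vartheta=4\pi,3\pi,2\pi$. The values of $U$ there are $1,\frac53,1$.

Fix $\eta>0$ small. By continuous dependence, for every $\alpha\in[1,2]$ the radial flow exists and is supersonic on $[r_0,r_1]$. Moreover, the real analytic function

$$
\Gamma(\alpha)=\Big(\frac{U^2}2+\frac{c^2}{\gamma-1}\Big)\Big|_{r=r_1}
$$

satisfies $\Gamma(\frac43)>\max(\Gamma(1),\Gamma(2))$. So $\Gamma$ attains its maximum at some $\alpha_*\in(1,2)$. By analyticity this is a strict local maximum.

Take the flow with $\alpha=\alpha_*$ as the background. Choose the additive constant in each potential $\Phi_\alpha$ so that all the flows have the same Bernoulli constant $K_0$. They then all have $g=0$, $\varphi_0=0$ and $f=0$. Their potentials satisfy

$$
\Phi_\alpha(r_1)-\bar\Phi(r_1)=\Gamma(\alpha)-\Gamma(\alpha_*)\le0,\qquad\Phi_\alpha(r_0)=\frac12+\frac{\eta\alpha^{\gamma-1}}{\gamma-1}-K_0 . \tag{15}
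$$

For small $t<0$, the equation $\Gamma(\alpha)-\Gamma(\alpha_*)=t$ has a root on each side of $\alpha_*$, and these roots tend to $\alpha_*$ as $t\to0$. This gives the two solutions.

**Step 2: only the zero mode is resonant.** For $L>0$, the radial problem is invariant under the scaling

$$
(r,\rho,b_0,e^{S_0},U,\Phi)\mapsto(Lr,\ L^{-2}\rho,\ L^{-2}b_0,\ L^{2(\gamma-1)}e^{S_0},\ U,\ \Phi).
$$

The conclusions of Step 1 are preserved. Let $q^*=\max_{[r_0,r_1]}\beta\Lambda/(\ell a)$ before scaling. The scaling divides each of $a,\beta,\Lambda$ by $L$, so it replaces $q^*$ by $L^{-2}q^*$.

In the scaled nozzle, every $k\ne0$ satisfies

$$
q_k\ge\min\Big\{\frac{\pi^2}4,\ \frac{\pi^2}{4\theta_0^2L^2r_1^2}\Big\},
$$

where $r_1$ is the unscaled radius. For large $L$ and small $\theta_0$ this is at least $L^{-2}q^*$. Fix such $L$ and $\theta_0$, and work in the scaled nozzle from now on.

By Lemma 4(ii), no mode $k\neq0$ is resonant. On the other hand, the nonuniqueness in Step 1 and Theorem 1 show that the exit radius lies in $\mathcal R$. Hence exactly the mode $k=0$ is resonant, and $\Pi$ is the mean over $\mathbb T$.

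**Step 3: nonexistence.** Suppose $(V,\Phi)$ solves (1)–(2) with $\varphi_1\equiv t$, with the other data unperturbed, and with $\operatorname{dist}\le\delta_\sharp$.

If $\delta_\sharp$ is small, (15) provides $\alpha$ with $|\alpha-\alpha_*|\le C\delta_\sharp$ such that $\Phi_\alpha(r_0)$ equals the mean of $\Phi|_{r_0}$. Since $I-\Pi$ annihilates constants, $(V,\Phi)$ and this radial flow solve (10)–(11) with the same data. For small $\delta_\sharp$ both have $\operatorname{dist}\le\delta_*$, so they coincide by Proposition 10(b). Then (15) forces $t\le0$. ∎

**Remark.** For small $\eta$, this background satisfies on all of $[r_0,r_1]$ the velocity bounds imposed in [WZ1], namely

$$
\big(\gamma e^{S_0}(J/r_0)^{\gamma-1}\big)^{1/(\gamma+1)}<\bar U<(2r_0J)^{1/3}.
$$

Indeed, both bounds are invariant under the scaling, and they tend to $0$ and $\infty$ as $\eta\to0$. So some condition on the length is necessary even under those bounds.

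## 6. The two cases of Wang and Zhang

**Potential flows.** In Theorem 1, let $K_{en}=K_0$, $S_{en}=S_0$ and $u_{2,en}=u_{3,en}=0$. Then $K$ and $S$ are constant by transport, and the momentum equation gives $u\times\operatorname{curl}u=0$. So $\operatorname{curl}u=\omega\rho u$ for a scalar $\omega\in H^2$, and taking the divergence gives $u\cdot\nabla\omega=0$.

The radial vorticity vanishes at the entrance, so $\omega=0$ there, and hence everywhere. The solution is thus a potential flow with potential $\int_{r_0}^ru_1\,dr\in H^{s+1}$. This extends [WZ1, Theorem 2.4] to every $r_1\in(r_0,r_*)\setminus\mathcal R$. The data in Theorem 3(a) are admissible for that theorem, so no further radius can be added.

**Axisymmetric flows with swirl.** Here the data do not depend on $\theta$, and there are no walls in $\theta$. Suppose $d_{(0,n)}(r_1)\ne0$ for all $n$. By Lemma 4(ii), we may choose the period $4\theta_0$ so small that no mode with $m\ne0$ is resonant.

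Proposition 10 then gives a solution with the original exit condition. By uniqueness it is independent of $\theta$ and symmetric across $z=\pm1$. This extends the existence, the uniqueness and the $H^3\times H^4$ estimate of [WZ1, Theorem 2.6] to all such radii. That theorem also gives one extra derivative of $(u_2,K,S)$ through a stream function. We do not claim this extra regularity in three dimensions.
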